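\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[textwidth=136mm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\BMOA}{\mathrm{BMOA}}
\newcommand{\BMOAC}{\mathrm{BMOA}_{\mathcal{C}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Vectorial Hankel operators, Carleson embeddings,\\ and Hardy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma_\phi$ be a Hankel operator with operator-valued symbol, and let
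$D^\alpha$ be a fractional derivative of order $\alpha>0$. Rydhe proved that
$D^\alpha\Gamma_\phi$ is bounded on the vector-valued Hardy space exactly when
an anti-analytic Carleson embedding associated with $D^\alpha\phi$ is bounded,
and that the two norms are comparable. We give a short, self-contained proof,
with explicit constants. It uses Parseval's identity, the Cauchy--Schwarz
inequality, one summation by parts, and one integration by parts. In
particular, it does not rely on the embedding theorem of Aleman and Perfekt.
\end{abstract}

\section{Introduction}

In what follows, $\HC$ is a separable complex Hilbert space of any dimension,
and $\LC$ is the algebra of bounded operators on $\HC$. We write $\Hol(\HC)$
and $\Hol(\LC)$ for the analytic functions on the unit disc $\D$ with values
in these spaces, and $\hat f(n)$ for the Taylor coefficients of $f$. The Hardy
space $H^2(\HC)$ has the norm $\|f\|_{H^2}^2=\sum_n\|\hat f(n)\|^2$. Its
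subspace $\OC(\HC)$ consists of the functions analytic in a neighbourhood of
$\overline\D$, and $\OC_1(\HC)$ is the set of unit vectors in $\OC(\HC)$. Arc
length $m$ on the unit circle $\T$ and area $A$ on $\D$ are both normalized to
have mass one.

\subsection{Hankel operators}
A symbol $\phi\in\Hol(\LC)$ determines a Hankel operator
$\Gamma_\phi:\OC(\HC)\to\Hol(\HC)$, given by
\[
\Gamma_\phi f(z)=\sum_{n\ge0}\Big(\sum_{k\ge0}\hat\phi(n+k)\hat f(k)\Big)z^n.
\]
For real $\alpha$, the operator $D^\alpha$ multiplies the $n$th Taylor
coefficient of a function by $(1+n)^\alpha$. We are interested in the quantity
\[
\|D^\alpha\Gamma_\phi\|
=\sup_{f\in\OC_1(\HC)}\|D^\alpha\Gamma_\phi f\|_{H^2}\in[0,\infty],
\]
and call $D^\alpha\Gamma_\phi$ bounded when it is finite. For background, see
\cite{PellerBook}.

\subsection{Carleson embeddings and bounded mean oscillation}
When $\HC=\C$, the theorems of Nehari, Fefferman, and Carleson show that
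$\Gamma_\phi$ is bounded precisely when $\phi\in\BMOA$, and that this happens
precisely when $H^2$ embeds into $L^2(|D\phi|^2(1-|z|^2)\,dA)$. The vectorial
version of this embedding that concerns us is the anti-analytic one, as in
\cite[Definition 1.3]{Rydhe}.

\begin{definition}
The class $\BMOAC(\LC)$ consists of those $\psi\in\Hol(\LC)$ for which
\[
\|\psi\|_{\BMOAC}^2=\sup_{f\in\OC_1(\HC)}
\int_\D\|(D\psi)(z)f(\bar z)\|^2(1-|z|^2)\,dA(z)
\]
is finite.
\end{definition}

In infinite dimensions, this condition does not describe the symbols of
bounded Hankel operators \cite[Corollary 1.8]{Rydhe}. A derivative of any
positive order restores the correspondence.

\subsection{Main result}
The following is Rydhe's theorem \cite[Theorem 1.4]{Rydhe}, to which we have
added explicit constants.

\begin{theorem}\label{Theorem:Main}
For $\alpha>0$, put $K_\alpha=2^\alpha\sqrt{\Gamma(2\alpha)}/\Gamma(1+\alpha)$.
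Every $\phi\in\Hol(\LC)$ satisfies
\begin{equation}\label{Eq:Sufficiency}
\|D^\alpha\Gamma_\phi\|\le K_\alpha\|D^\alpha\phi\|_{\BMOAC}
\end{equation}
and
\begin{equation}\label{Eq:Necessity}
\|D^\alpha\phi\|_{\BMOAC}\le
\big(1+4(1+\alpha)(1+K_\alpha)\big)\|D^\alpha\Gamma_\phi\|.
\end{equation}
In particular, $D^\alpha\Gamma_\phi$ is bounded on $H^2(\HC)$ if and only if
$D^\alpha\phi\in\BMOAC(\LC)$.
\end{theorem}

The scalar case goes back to Janson and Peetre \cite{JansonPeetre}. Rydhe
combined the vectorial theorem with examples of Davidson and Paulsen
\cite{DavidsonPaulsen} to show that analytic and anti-analytic Carleson
embeddings are inequivalent, which settled a question from \cite{NPTV}.

The proof in \cite{Rydhe} compares six norms by repeatedly exchanging one
Bergman projection for another. The errors are expanded in binomial series,
and summed by means of a quantitative form of a theorem of Peller
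\cite{Peller1982}. That step rests on vector-valued Bergman--Bloch duality, a
multiplier theorem, and a sharp bound for fractional integration. The last
projection is then removed with a theorem of Aleman and Perfekt
\cite{AlemanPerfekt}, quoted as \cite[Lemma 3.1]{Rydhe}, which bounds the
embedding by a Hankel form corresponding to $\alpha=1$.

Our proof needs none of these results. We expand
$u(z)=(D^{1+\alpha}\phi)(z)f(\bar z)$ in a Fourier series on each circle
centered at $0$, and obtain one function $g_n$ of the radial variable for each
frequency $n$. The Carleson integral is a sum of squared $L^2$-norms of the
$g_n$, whereas the coefficients of $D^\alpha\Gamma_\phi f$ are, up to
normalization, averages of the $g_n$. An average is controlled by an
$L^2$-norm, and this gives \eqref{Eq:Sufficiency}. For the converse it is
enough to know that each $g_n$ is nearly constant, which follows from Hardy's
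inequality. The reason is that differentiating $g_n$ amounts to differentiating
$f$ alone, after which a pointwise bound on $D^{1+\alpha}\phi$ suffices.

The individual ingredients have earlier sources. The test functions in Lemma
\ref{Lemma:Bloch} are those of \cite[Lemma 3.2]{Rydhe}. Our averages are
multiples of the coefficients of a logarithmically weighted Bergman projection
used in \cite{Rydhe}; see also Flett \cite{Flett}. Lemma \ref{Lemma:Hardy} is
a weighted Hardy inequality of classical type, cf.\
\cite{BrascampLieb,Muckenhoupt}. It is a one-variable substitute for
H\"ormander's estimate \cite{Hormander} of the distance from $u$ to the
analytic functions in terms of $\bar\partial u$. Estimates of that kind are
familiar from the study of big Hankel operators on Bergman spaces
\cite{Luecking}. Everything that we use is proved below.

Section \ref{Sec:Preliminaries} introduces the radial norms and averages, and
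Section \ref{Sec:Proof} contains the proof of Theorem \ref{Theorem:Main}.

\section{Preliminaries and further notation}\label{Sec:Preliminaries}

Fix $\alpha>0$. We use polar coordinates in the form $z=e^{-t/2}\zeta$, where
$t>0$ and $\zeta\in\T$. Then $1-|z|^2=1-e^{-t}$ and
$dA(z)=e^{-t}\,dt\,dm(\zeta)$. Moreover,
\begin{equation}\label{Eq:Elementary}
te^{-t/2}\le 1-e^{-t}\le t,
\end{equation}
the left inequality being $t/2\le\sinh(t/2)$.

For a bounded continuous function $g:[0,\infty)\to\HC$, define
\begin{align*}
\|g\|_n^2&=\int_0^\infty\|g(t)\|^2(1-e^{-t})e^{-(1+n)t}\,dt, && n\in\Z,\\
L_ng&=\frac{(1+n)^\alpha}{\Gamma(1+\alpha)}
\int_0^\infty g(t)\,t^\alpha e^{-(1+n)t}\,dt, && n\ge0.
\end{align*}
Vectors in $\HC$ are identified with constant functions.

\begin{proposition}\label{Proposition:Averages}
Let $n,k\ge0$ and $c\in\HC$, and let $g$ be as above. Then
\begin{itemize}
\item[$(i)$] $L_n(e^{-kt}c)=(1+n)^\alpha(1+n+k)^{-1-\alpha}c$;
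\item[$(ii)$] $\|c\|_n\le\|L_nc\|$;
\item[$(iii)$] $\|L_ng\|\le K_\alpha\|g\|_n$.
\end{itemize}
\end{proposition}

\begin{proof}
Part $(i)$ is Euler's integral for the gamma function. With $k=0$ it gives
$L_nc=c/(1+n)$. Since $\|c\|_n^2=\|c\|^2/((1+n)(2+n))$, we get $(ii)$. Part
$(iii)$ follows from the Cauchy--Schwarz inequality, because by
\eqref{Eq:Elementary}
\[
\int_0^\infty\frac{t^{2\alpha}e^{-(1+n)t}}{1-e^{-t}}\,dt
\le\int_0^\infty t^{2\alpha-1}e^{-(n+1/2)t}\,dt
=\frac{\Gamma(2\alpha)}{(n+1/2)^{2\alpha}}
\le\frac{4^\alpha\,\Gamma(2\alpha)}{(1+n)^{2\alpha}}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{Theorem:Main}}\label{Sec:Proof}

Let $\phi\in\Hol(\LC)$, and abbreviate $\Phi=D^{1+\alpha}\phi$ and
$M=\|D^\alpha\Gamma_\phi\|$. Two lemmata are needed, both for
\eqref{Eq:Necessity} only. The first is a Bloch estimate.

\begin{lemma}\label{Lemma:Bloch}
For all $w\in\D$, we have $(1-|w|^2)\|\Phi(w)\|\le(1+\alpha)M$.
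\end{lemma}

\begin{proof}
Take a unit vector $x\in\HC$, and let $f(z)=x/(1-wz)$. Then $f\in\OC(\HC)$,
$\|f\|_{H^2}^2=(1-|w|^2)^{-1}$, and
$w^n\widehat{\Gamma_\phi f}(n)=\sum_{j\ge n}w^j\hat\phi(j)x$. The numbers
$d_n=(1+n)^{1+\alpha}-n^{1+\alpha}$ satisfy $d_0+\dots+d_j=(1+j)^{1+\alpha}$.
Changing the order of summation in an absolutely convergent series, we find
that
\[
\Phi(w)x=\sum_{n\ge0}d_nw^n\,\widehat{\Gamma_\phi f}(n).
\]
As $0<d_n\le(1+\alpha)(1+n)^\alpha$, the Cauchy--Schwarz inequality gives
\[
\|\Phi(w)x\|\le(1+\alpha)\frac{\|D^\alpha\Gamma_\phi f\|_{H^2}}{(1-|w|^2)^{1/2}}
\le\frac{(1+\alpha)M}{1-|w|^2}.\qedhere
\]
\end{proof}

The second is Hardy's inequality. Its proof, an integration by parts, is in
Section \ref{Sec:Hardy}.

\begin{lemma}\label{Lemma:Hardy}
Let $n\in\Z$, and let $g:[0,\infty)\to\HC$ be bounded and continuously
differentiable. If $n\ge0$, put $c=g(1/(1+n))$. If $n<0$, assume that
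$\|g(t)\|=O(e^{nt})$ as $t\to\infty$, and put $c=0$. Then
\[
\|g-c\|_n^2\le16\int_0^\infty\|g'(t)\|^2\,t^3e^{-(1+n)t}\,dt.
\]
\end{lemma}

To prove the theorem, fix $f\in\OC_1(\HC)$, and set
\[
g_n(t)=\sum_{k\ge\max(0,-n)}\hat\Phi(n+k)\hat f(k)\,e^{-kt},
\qquad n\in\Z,\ t\ge0.
\]
The coefficients of $f$ decay exponentially, and those of $\Phi$ grow
subexponentially. Thus each series may be differentiated term by term, and
$g_n$ satisfies the hypotheses of Lemma \ref{Lemma:Hardy}. Multiplying power
series at $z=e^{-t/2}\zeta$, we obtain
\begin{equation}\label{Eq:Fourier}
\Phi(z)f(\bar z)=\sum_{n\in\Z}e^{-nt/2}g_n(t)\zeta^n,
\qquad
\Phi(z)\,\bar zf'(\bar z)=-\sum_{n\in\Z}e^{-nt/2}g_n'(t)\zeta^n.
\end{equation}
Both sides of the theorem can now be expressed through the $g_n$. By
Parseval's identity and the first expansion,
\begin{equation}\label{Eq:Carleson}
\int_\D\|\Phi(z)f(\bar z)\|^2(1-|z|^2)\,dA(z)=\sum_{n\in\Z}\|g_n\|_n^2.
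\end{equation}
By Proposition \ref{Proposition:Averages}$(i)$,
$L_ng_n=(1+n)^\alpha\sum_{k\ge0}\hat\phi(n+k)\hat f(k)$ for $n\ge0$, so that
\begin{equation}\label{Eq:Hankel}
\|D^\alpha\Gamma_\phi f\|_{H^2}^2=\sum_{n\ge0}\|L_ng_n\|^2.
\end{equation}
These two identities and Proposition \ref{Proposition:Averages}$(iii)$ prove
\eqref{Eq:Sufficiency}.

For \eqref{Eq:Necessity}, we may assume that $M<\infty$. Let $c_n$ be the
constant that Lemma \ref{Lemma:Hardy} assigns to $g_n$, and let
$h_n=g_n-c_n$. Lemma \ref{Lemma:Bloch} and \eqref{Eq:Elementary} show that
$t^2e^{-t}\|\Phi(z)\|^2\le(1+\alpha)^2M^2$. Hence Lemma \ref{Lemma:Hardy} and
Parseval's identity for the second expansion in \eqref{Eq:Fourier} yield
\begin{equation}\label{Eq:Error}
\begin{aligned}
\sum_{n\in\Z}\|h_n\|_n^2
&\le16\int_0^\infty\!\int_\T\|\Phi(z)\,\bar zf'(\bar z)\|^2\,dm(\zeta)\,
t^3e^{-t}\,dt\\
&\le16(1+\alpha)^2M^2\sum_{k\ge1}\|\hat f(k)\|^2\int_0^\infty k^2te^{-kt}\,dt
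\le16(1+\alpha)^2M^2,
\end{aligned}
\end{equation}
since the last integral equals $1$. For $n<0$ we have $g_n=h_n$. For $n\ge0$,
parts $(ii)$ and $(iii)$ of Proposition \ref{Proposition:Averages} give
\[
\|g_n\|_n\le\|c_n\|_n+\|h_n\|_n
\le\|L_n(g_n-h_n)\|+\|h_n\|_n
\le\|L_ng_n\|+(1+K_\alpha)\|h_n\|_n.
\]
Taking $\ell^2$-norms in $n$, and using \eqref{Eq:Hankel} and
\eqref{Eq:Error}, we arrive at
\[
\Big(\sum_{n\in\Z}\|g_n\|_n^2\Big)^{1/2}\le M+4(1+\alpha)(1+K_\alpha)M.
\]
In view of \eqref{Eq:Carleson}, this proves \eqref{Eq:Necessity}. \qed

\subsection{Proof of Lemma \ref{Lemma:Hardy}}\label{Sec:Hardy}
Write $h=g-c$ and $\omega(t)=te^{-(1+n)t}$. The integral
$I=\int_0^\infty\|h\|^2\omega\,dt$ is finite by hypothesis, and
$\|h\|_n^2\le I$ by \eqref{Eq:Elementary}. Let $\tau=1/(1+n)$ if $n\ge0$, and
$\tau=\infty$ if $n<0$. Define a primitive of $\omega$ on each side of $\tau$
by
\[
V(t)=\int_0^t\omega(s)\,ds\quad(t<\tau),\qquad
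V(t)=-\int_t^\infty\omega(s)\,ds\quad(t>\tau).
\]
On $(0,\tau)$ the weight $\omega$ increases, so $0\le V(t)\le t\omega(t)$. For
$t>\tau$ we have $|V(t)|=(t\tau+\tau^2)e^{-t/\tau}\le2t\omega(t)$.

The function $V\|h\|^2$ tends to zero at $0$, at $\tau$, and at $\infty$.
Indeed, if $n\ge0$, then $h$ is bounded, $h(\tau)=0$, and $V$ tends to zero at
$0$ and $\infty$. If $n<0$, then $V\|h\|^2\le Ct^2e^{(n-1)t}$. Integration by
parts on $(0,\tau)$, and on $(\tau,\infty)$ when $\tau$ is finite, therefore
gives
\[
I=-2\int_0^\infty V\operatorname{Re}\langle g',h\rangle\,dt
\le4\int_0^\infty\|g'\|\,\|h\|\,t\omega\,dt
\le4I^{1/2}\Big(\int_0^\infty\|g'\|^2\,t^2\omega\,dt\Big)^{1/2}.
\]
Since $I<\infty$, the lemma follows. \qed

\begin{remark}
As $\alpha\to0$, we have $K_\alpha\sim(2\alpha)^{-1/2}$. For
infinite-dimensional $\HC$, this order of growth in \eqref{Eq:Sufficiency} is
optimal. To see this, we use the example of Davidson and Paulsen
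\cite{DavidsonPaulsen}, in the form given in \cite[Section 5.1]{Rydhe}. Take
an orthonormal sequence $(e_j)_{j\ge0}$, and let
$\hat\psi(j)x=(1+j)^{-1/2}\langle x,e_j\rangle e_0$. The $n$th coefficient of
$D^\alpha\Gamma_{D^{-\alpha}\psi}f$ involves only the coordinates
$\langle\hat f(k),e_{n+k}\rangle$, $k\ge0$, and these sets of coordinates are
disjoint for different $n$. Consequently,
\[
\|D^\alpha\Gamma_{D^{-\alpha}\psi}\|^2
=\sup_{n\ge0}\,(1+n)^{2\alpha}\sum_{j\ge n}(1+j)^{-1-2\alpha}
\in\Big[\frac1{2\alpha},\,1+\frac1{2\alpha}\Big].
\]
On the other hand, $\|\psi\|_{\BMOAC}$ does not depend on $\alpha$, and is
finite by \eqref{Eq:Necessity} with $\alpha=1$.
\end{remark}

\end{document}
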